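\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{The Diversity-Multiplexing Tradeoff of Half-Duplex Relay Networks with Receiver CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When channel states are known only at the receivers (CSIR), a half-duplex relay must choose its listening time without seeing the channel it will transmit over. The resulting diversity-multiplexing tradeoff (DMT) has been known only in special cases. Even for one relay, it was fully known only when the relay's two links are equally strong or the direct link is at least as strong as one of them.

We prove that dynamic quantize-map-and-forward is DMT optimal in every half-duplex Gaussian relay network with independent Rayleigh fading and CSIR. When the links form a forest on the transmit and receive ports, the DMT is the value of an SNR-free scheduling game. We then find the DMT in closed form for the single relay channel with arbitrary link strengths, for $N$ mutually interfering relays with a direct link, and for $N$ parallel relays with unequal hops.
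\end{abstract}

\section{Introduction}
The diversity-multiplexing tradeoff (DMT) \cite{ZT} describes how fast the error probability of a fading channel can decay when the rate grows with the SNR. In full-duplex relay networks it is attained by quantize-map-and-forward (QMF) \cite{ADT}. Half-duplex relays also need a listen-transmit schedule. If all channel states are known everywhere (global CSI), the schedule can be optimized for each realization \cite{ODlat,CTKS,KV}. With receiver CSI (CSIR), one choice must serve every state of the links that the relay cannot see.

Let $\rho^a,\rho^b,\rho^c$ be the average SNRs of the source-relay, relay-destination and source-destination links. The closest earlier results under CSIR are the following.
\begin{itemize}
\item For $(a,b,c)=(1,1,1)$, QMF with a static schedule is optimal. This extends to $N$ relays if there are no links between them \cite{PAT}. For one relay and no direct link, dynamic decode-and-forward (DDF) \cite{AES} is optimal \cite{GKGP}.
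\item Kolte and \"Ozg\"ur \cite{KO} found the DMT of the $(a,b,c)$-relay channel when $c\ge\min(a,b)$, when the multiplexing gain is at most $c$, and when $a=b$. Static QMF or DDF is optimal in each case. They also solved the case of two parallel relays with four equally strong links, which needs the dynamic QMF strategy of \cite{OD}.
\item The journal version \cite{KOD} adds numerical evidence that dynamic QMF helps a single relay when $a\neq b$. It leaves open the explicit DMT and schedule in that case, and the DMT of general networks. Finite-SNR optimization of the single relay schedule is studied in \cite{SWF}.
\end{itemize}
Two questions remain. Is one strategy optimal in all networks? What is the tradeoff once the symmetry and isolation assumptions are dropped? This paper addresses both.

\subsection{Main Results}
For general networks we show that:
\begin{itemize}
\item dynamic QMF, with channel states forwarded downstream, is DMT optimal for every topology and any numbers of antennas (Theorem~\ref{thm:gen}). The converse covers all codes, including those in which relays switch according to their received signals.
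\item when the port graph defined below is a forest, the DMT is the value of a scheduling game, which finite linear programs approximate with an explicit error bound (Theorem~\ref{thm:game}).
\end{itemize}
These results lead to three closed forms:
\begin{itemize}
\item the DMT and an optimal schedule of the single relay channel for all $(a,b,c)$ and all $r$ (Theorem~\ref{thm:abc}). If $0<c<a<b$, DDF and every static schedule are strictly suboptimal at each $r>c$ with positive diversity.
\item the DMT of the $(a,b,c)$ network with $N\ge2$ relays and arbitrary links between the relays (Theorem~\ref{thm:many}). In particular, the fully connected network with equally strong links achieves the bound $(N+1)(1-r)$.
\item the DMT of $N$ parallel relays with hop strengths $(a,b)$ (Theorem~\ref{thm:par}). For $N\ge2$, CSIR is as good as global CSI at all rates exactly when $b/a\ge(1+\sqrt5)/2$.
\end{itemize}
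For port graphs with cycles, Theorem~\ref{thm:gen} identifies the optimal strategy and its outage expression. We do not reduce that expression to an SNR-free formula, except for the networks of Theorem~\ref{thm:many}.

\section{System Model}
A network consists of a source $S$, a destination $D$ and relays. Every node other than $D$ has a directed path to $D$. Each antenna provides a transmit port and a receive port, except that $S$ only transmits and $D$ only receives. There are $L$ ports in all. A link $e\in E$ joins a transmit port to a receive port of another node. The links form a simple bipartite graph on the ports, the \emph{port graph}.

Link $e$ has gain $g_e=\rho^{a_e/2}h_e$, where $a_e\ge0$ and the $h_e$ are i.i.d. $\mathcal{CN}(0,1)$ and constant over a codeword. At each time a relay either listens or transmits. A port of a listening node observes the sum of its incoming signals plus independent $\mathcal{CN}(0,1)$ noise. A transmitting relay observes nothing.

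A code of length $n$ and rate $R$ has at least $2^{nR}$ equally likely messages. The source symbols depend only on the message. The mode and symbols of a relay are measurable functions of its past observations and incoming gains. The destination decodes from its observations and incoming gains. For each realization $g$, each port has mean power at most $1$ over the block. As in \cite{KOD}, the block length is unrestricted. Let $P^*(R)$ be the infimum of the error probability over all codes of rate $R$.

A pair $(r,d)$ is \emph{achievable} if some family of codes satisfies
\[
\liminf_{\rho\to\infty}\frac{R}{\log\rho}\ge r,\qquad
\liminf_{\rho\to\infty}\frac{-\log P_e}{\log\rho}\ge d .
\]
For $r>0$, the DMT $d^*(r)$ is the supremum of achievable $d$. For $d>0$, its inverse $r^*(d)$ is the supremum of achievable $r$. Logarithms are to base $2$.

\section{General Half-Duplex Networks}
\subsection{Optimality of Dynamic QMF}
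Let $I_i$ be the set of links that end at node $i$ or at a node with a directed path to $i$. Thus $I_D=E$. A \emph{local schedule} $\sigma$ consists of a random variable $\omega$, independent of $g$, and a map
$\sigma_i(\omega,g_{I_i})\in\{\text{listen},\text{transmit}\}$ for each relay $i$.

A cut $\Omega$ is a set of nodes containing $S$ but not $D$. Let $G_\Omega$ be the channel matrix from the transmitting nodes in $\Omega$ to the listening nodes outside $\Omega$, under the modes chosen by $\sigma$. Put
\[
C_\sigma(g)=\min_\Omega \E_\omega\log\det(I+G_\Omega G_\Omega^*),\qquad
P_{\rm out}(R)=\inf_\sigma\Pr\{C_\sigma(g)<R\}.
\]

\begin{thm}\label{thm:gen}
There is a constant $\kappa$, depending only on $L$, such that for all $\rho$ and all $R>0$,
\[
\frac1R\,P_{\rm out}(R-\kappa)\le P^*(R)\le P_{\rm out}(R+\kappa).
\]
More precisely, for every local schedule $\sigma$ and every $\epsilon>0$, dynamic QMF has error probability at most $\Pr\{C_\sigma(g)<R+\kappa\}+\epsilon$. Hence dynamic QMF is DMT optimal.
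\end{thm}

The converse bounds the information carried by the modes as in \cite{ODlat}, and observes that every code induces a local schedule. The direct part uses the distinguishability argument of \cite{ADT}, with a discretization in the spirit of \cite{AK}. We give it in full because one code must serve all realizations.

\emph{Proof of Theorem~\ref{thm:gen}:}
\emph{Converse.} Fix a code. By induction on time, the mode and symbols of relay $i$ are functions of the message $W$, the noises and $g_{I_i}$. This uses $I_j\subseteq I_i$ whenever $j$ has a link to $i$. Let $\omega$ consist of $W$, the noises and a uniform time index. The modes at that time form a local schedule $\sigma$.

Fix $g$ and $\Omega$, and let $Q_k$ be the vector of modes at time $k$. The chain rule gives
\[
I(W;Y_D^n)\le\sum_{k=1}^n\Big[H(Q_k)+I(W;Y_{\Omega^c,k}\mid Q^k,Y_{\Omega^c}^{k-1})\Big].
\]
Here $H(Q_k)\le L$, and the conditioning determines the inputs of the nodes outside $\Omega$. Let $\tau_{k,q}$ be the total mean input power given $Q_k=q$. By the Gaussian maximum entropy bound, the mutual information term given $Q_k=q$ is at most
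\[
\log\det(I+\tau_{k,q}G_\Omega G_\Omega^*)\le\log\det(I+G_\Omega G_\Omega^*)+L\log(1+\tau_{k,q}).
\]
The average of $\tau_{k,q}$ is at most $L$. Jensen's inequality therefore gives $I(W;Y_D^n)\le n(C_\sigma(g)+\kappa_0)$ with $\kappa_0=L+L\log(1+L)$. By Fano's inequality, the error probability given $g$ is at least $1-(C_\sigma(g)+\kappa_0+1)/R$. This is at least $1/R$ when $C_\sigma(g)<R-\kappa_0-2$, which proves the lower bound.

\emph{A finite schedule.} In the rest of this proof, constants in $O(\cdot)$ depend only on $L$. Fix $\sigma$ and $\epsilon$. By the law of large numbers and Fubini's theorem, there are values $\omega_1,\dots,\omega_T$ such that cycling through them lowers $C_\sigma(g)$ by at most $1$, outside a set of $g$ of probability $\epsilon$.

The resulting decision regions are finitely many measurable sets, so they can be approximated in probability by finite unions of grid cubes. Hence there are finite-valued quantizers $g_e\mapsto\hat g_e$ and a $T$-periodic local schedule $\hat\sigma$, based on $\hat g$, with the following property. Outside a further event of probability $\epsilon$, the modes are unchanged and $|g_e-\hat g_e|\le1$ for all $e$. Each singular value of a cut matrix then moves by at most $L$, so
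\begin{equation}\label{eq:quant}
C_{\hat\sigma}(\hat g)\ge C_\sigma(g)-O(1).
\end{equation}

A preamble delivers $\hat g_{I_i}$ to each node $i$, including $D$. It uses repetition coding over one link at a time. Each gain is almost surely nonzero and is known to its receiver, so a preamble of some fixed length $n_0$ fails with probability at most $\epsilon$.

\emph{The code.} The main phase has length $n$, a multiple of $T$, and follows $\hat\sigma$. There are $\lceil2^{(n+n_0)R}\rceil$ messages. Each listening port rounds its observation to the nearest Gaussian integer, written $[\cdot]$. The \emph{history} of a node is its sequence of past rounded observations. Each transmit port reads its symbol from a table indexed by time and history, or by time and message at the source. All table entries are independent and uniform on the unit disc.

A rounded observation equals $[\sum_e\hat g_eX_e]+\xi$, where the sum is over the active incoming links. Here $\xi$ is a Gaussian integer with $|\xi|\le|Z|+L+2$, and $Z$ is the noise. With probability tending to $1$, the array of all $\xi$ lies in the set $\Xi$ of Gaussian integer arrays of squared norm at most $Kn$, where $K=L(L+4)^2$. We have
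\[
|\Xi|\le e^{Kn}\Big(\sum_{z\in\mathbb Z[i]}e^{-|z|^2}\Big)^{nL}=2^{O(n)}.
\]
Given $\hat g$ and the tables, a message and an array determine all histories. The destination simulates every pair $(W',\xi')$ with $\xi'\in\Xi$, and outputs the message of a pair that reproduces its own history.

\emph{Error analysis.} Fix a pair with $W'\ne W$. Let $\Omega_k$ consist of $S$ and the nodes whose true and simulated histories differ before time $k$. If the pair reproduces the history of $D$, then $\Omega_1\subseteq\dots\subseteq\Omega_{n+1}$ is a chain of cuts. There are at most $(n+1)^L$ such chains. Fix one.

Condition on everything before time $k$, and on the true inputs and noise at time $k$. Outside $\Omega_k$ the simulated inputs equal the true ones. Inside $\Omega_k$ they are fresh table entries, forming a vector $X'\in\mathbb C^j$. Let $\hat G$ be the quantized matrix of this cut at time $k$. The event $\Omega_{k+1}=\Omega_k$ requires every coordinate of $\hat GX'-y$ to have modulus at most $1$, for a vector $y$ fixed by the conditioning. Its probability is therefore at most
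\[
\pi^{-j}\int_{\mathbb C^j} e^{2L-\|x\|^2-\|\hat Gx-y\|^2}\,dx\le\frac{e^{2L}}{\det(I+\hat G\hat G^*)} .
\]
The chain is constant in all but at most $L$ periods. Multiply these bounds over the other periods, and sum over chains and pairs. The probability that a wrong message fits is at most
\[
2^{(n+n_0)R+O(n)-(n-LT)C_{\hat\sigma}(\hat g)} .
\]
By \eqref{eq:quant}, this tends to $0$ if $C_\sigma(g)\ge R+\kappa$ and $\kappa=\kappa(L)$ is large enough. By dominated convergence, some $n$ and some fixed tables give error probability at most $\Pr\{C_\sigma(g)<R+\kappa\}+4\epsilon$. Since $\epsilon$ was arbitrary, the proof is complete.\done

\subsection{The Scheduling Game}
Suppose now that the port graph is a forest. This covers every network of orthogonal links. It also covers any number of single-antenna relays with broadcast, superposition and a direct link, provided the relays do not hear each other.

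Let $\U(d)$ be the set of \emph{fade vectors} $u$ with $0\le u_e\le a_e$ and $\sum_eu_e\le d$. For a schedule of the form $\sigma_i(\omega,u_{I_i})$, put
\[
F_\sigma(u)=\min_\Omega\E_\omega\max_{\mathcal M}\sum_{e\in\mathcal M}(a_e-u_e),\qquad
V(d)=\sup_\sigma\inf_{u\in\U(d)}F_\sigma(u).
\]
Here $\mathcal M$ ranges over matchings among the links of $G_\Omega$. Matchings play the same role for fixed gains in \cite{CTKS}.

Define $V_\delta(d)$ in the same way, with each $u_e$ restricted to multiples of $\delta$. This is a finite linear program in the probabilities of the finitely many deterministic schedules.

\begin{thm}\label{thm:game}
If the port graph is a forest, then for all $d,\delta>0$,
\[
r^*(d)=V(d),\qquad 0\le V_\delta(d)-V(d)\le|E|\delta .
\]
\end{thm}

\emph{Proof of Theorem~\ref{thm:game}:}
Clearly $V\le V_\delta$. Applying a grid schedule to the fades rounded down shows $V\ge V_\delta-|E|\delta$. For $0<\eta<d$, the map $u_e\mapsto(u_e-\eta)^+$ sends $\U(d)$ into $\U(d-\eta)$. The same reasoning then gives
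\begin{equation}\label{eq:lip}
V(d)\ge V(d-\eta)-|E|\eta .
\end{equation}

By Cauchy--Binet, $\det(I+GG^*)$ is the sum of the squared moduli of all minors of $G$, including the empty minor $1$. A forest has at most one perfect matching, so each nonzero minor is a single product up to sign. Therefore
\begin{equation}\label{eq:match}
0\le\log\det(I+G_\Omega G_\Omega^*)-\max_{\mathcal M}\sum_{e\in\mathcal M}(\log|g_e|^2)^+\le|E| .
\end{equation}

For achievability, apply $\sigma$ to $u_e=\min\{a_e,(-\log_\rho|h_e|^2)^+\}$. Then $C_\sigma(g)\ge F_\sigma(u)\log\rho$. For $0<\lambda<1$ we have $\E\rho^{\lambda u_e}\le1+\E|h_e|^{-2\lambda}<\infty$. So $\Pr\{u\notin\U(d)\}=O(\rho^{-\lambda d})$ by Markov's inequality. Theorem~\ref{thm:gen} gives $r^*(d)\ge V(d)$.

Conversely, let $(r,d)$ be achievable with $r>0$, and let $\epsilon>0$ be small. For large $\rho$, Theorem~\ref{thm:gen} provides a local schedule $\sigma$ with
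\[
\Pr\{C_\sigma(g)<(r-2\epsilon)\log\rho\}\le\rho^{-d+\epsilon}.
\]
For a grid point $u\in\U(d-2\epsilon)$, let $B_u$ be the event that $\frac12\rho^{-u_e}\le|h_e|^2\le\rho^{-u_e}$ for all $e$. Its probability is at least a constant times $\rho^{-d+2\epsilon}$. Hence
\[
\E[C_\sigma(g)\mid B_u]\ge(1-O(\rho^{-\epsilon}))(r-2\epsilon)\log\rho .
\]

Enlarge $\omega$ by independent samples $g_e^{(z)}$, one for each link $e$ and grid value $z$. Draw each from the law of $g_e$ given $\frac12\rho^{-z}\le|h_e|^2\le\rho^{-z}$. Define a grid schedule $\sigma'$ by letting relay $i$ apply $\sigma_i$ to $(g_e^{(u_e)})_{e\in I_i}$. The links are independent, so $(g_e^{(u_e)})_{e\in E}$ has the law of $g$ given $B_u$. By \eqref{eq:match},
\[
F_{\sigma'}(u)\log\rho+|E|\ge\E[C_\sigma(g)\mid B_u].
\]
Letting $\rho\to\infty$ gives $V_\delta(d-2\epsilon)\ge r-2\epsilon$. Now let $\delta,\epsilon\to0$ and use \eqref{eq:lip}.\done

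With every $I_i$ replaced by $E$, both theorems and their proofs apply to global CSI.

\section{Half-Duplex $(a,b,c)$-Relay Channel}
Here all nodes have one antenna, and $m=\min(a,b)$. We begin with one relay and write
\[
x=a-r,\qquad y=b-r,\qquad s=r-c,\qquad\mu=\max(x,y).
\]
The \emph{main range} is $x,y,s>0$ and $xy>s^2$. Equivalently, $c<m$ and $c<r<\frac{ab-c^2}{a+b-2c}$. In this range define
\begin{gather*}
D_1=\frac{xy-s^2}{\mu},\qquad
D_2=\begin{cases}c+\dfrac{xy-r^2}{\mu}&\text{if }xy\ge r^2,\\[2mm] \sqrt{xy}-s&\text{if }xy<r^2,\end{cases}\\
D_3=\max\Big\{\frac{xy-rs}{x},\ \frac{xy-s^2}{x+s}\Big\}.
\end{gather*}

\begin{thm}\label{thm:abc}
For all $a,b,c\ge0$ and $r>0$, the DMT of the half-duplex $(a,b,c)$-relay channel with CSIR is
\[
d^*(r)=\begin{cases}(m-r)^++c-r&\text{if }r\le c,\\ \min(D_1,D_2,D_3)&\text{in the main range},\\ 0&\text{otherwise.}\end{cases}
\]
In the main range it is attained by dynamic QMF. A relay whose incoming link has fade $u\le d^*(r)$ listens for the fraction
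\begin{equation}\label{eq:rule}
t(u)=\frac{r-\gamma_0}{a-u-\gamma_0},\qquad\gamma_0=(c-d^*(r)+u)^+ .
\end{equation}
For larger fades the choice is immaterial.
\end{thm}

In words, the relay assumes that the direct link is as weak as the target diversity allows. It then listens until it and the destination together have enough information. DDF is the same rule with $\gamma_0=0$.

The case $r\le c$ is due to \cite{KO}, and is also covered by Theorem~\ref{thm:many} below. So let $r>c$, and let $u,v,w$ be the fades of the S-R, R-D and S-D links. A local schedule reduces to a listening fraction $t(u)$. With $\alpha=a-u$, $\beta=b-v$ and $\gamma=c-w$,
\[
F_\sigma=\gamma+\min\{t(\alpha-\gamma)^+,\ (1-t)(\beta-\gamma)^+\}.
\]
This is the game used as an upper bound in \cite{KO}. Since $\gamma<r$, we have $F_\sigma\ge r$ exactly when $\theta=t/(1-t)$ lies in $(0,\infty)$ and
\begin{equation}\label{eq:cuts}
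\theta(x-u)\ge s+w,\qquad y-v\ge\theta(s+w).
\end{equation}
By Theorem~\ref{thm:game} and compactness in $t$, a pair $(r,d)$ with $d>0$ is achievable exactly when some rule $\theta(u)$ satisfies \eqref{eq:cuts} throughout $\U(d)$. With global CSI, $\theta$ may depend on $(u,v,w)$.

In both cases \eqref{eq:cuts} forces $d<\min(x,y)$ and $xy>s^2$. This proves the last line of the formula. From now on we work in the main range with $0<d<\min(x,y)$. This loses nothing, since $D_1<\min(x,y)$. Put $\bar w=\min(c,d)$.

\subsection{The DMT with Global CSI}
\begin{lem}\label{lem:global}
In the main range, the DMT with global CSI is $\min(D_1,D_2)$.
\end{lem}

\emph{Proof of Lemma~\ref{lem:global}:}
We need $(x-u)(y-v)\ge(s+w)^2$ on $\U(d)$. For fixed $w$, the minimum of the left side is $xy-\mu(d-w)$, attained by fading only the weaker relay link. The condition becomes
\[
\mu(d-w)+(s+w)^2\le xy\qquad(0\le w\le\bar w).
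\]
The left side is convex in $w$, so only the endpoints matter:
\begin{equation}\label{eq:two}
\mu d+s^2\le xy,\qquad \mu(d-\bar w)+(s+\bar w)^2\le xy .
\end{equation}
Both left sides are continuous and strictly increasing in $d$, and the second equals $r^2$ at $d=c$. Solving gives $d\le D_1$ and $d\le D_2$.\done

\subsection{The DMT with Local CSIR}
\emph{Proof of Theorem~\ref{thm:abc}:}
For given $u$, a suitable $\theta$ exists exactly when every lower bound on it in \eqref{eq:cuts} is at most every upper bound. Thus $d$ is achievable if and only if
\begin{equation}\label{eq:pair}
(x-u)(y-v)\ge(s+w_1)(s+w_2)
\end{equation}
whenever $(u,0,w_1)$ and $(u,v,w_2)$ lie in $\U(d)$. The choice $w_1=w_2$ gives \eqref{eq:two}. The choice $u=w_2=0$, $v=d$, $w_1=\bar w$ gives
\begin{equation}\label{eq:third}
xd+s(s+\bar w)\le xy .
\end{equation}
Since $s+\bar w=\min(r,s+d)$, this is equivalent to $d\le D_3$.

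It remains to show that \eqref{eq:two} and \eqref{eq:third} imply \eqref{eq:pair}. Fix $u$ and put $f=d-u$. The worst case has $w_1=\min(c,f)$ and $v=f-w_2$, with $0\le w_2\le w_1$. Both sides of \eqref{eq:pair} are then affine in $w_2$, so it suffices to check the endpoints.

At $w_2=w_1$, the proof of Lemma~\ref{lem:global} gives
\[
(x-u)(y-f+w_1)\ge(s+w_1)^2 .
\]
Suppose that \eqref{eq:pair} fails at $w_2=0$, so that $(x-u)(y-f)<(s+w_1)s$. Subtracting gives $(x-u)w_1>(s+w_1)w_1$. Hence $x-u>s+w_1$, and so $y-f<s<x$. But then
\[
x(y-d)=(x-u)(y-f)+u(y-f-x)<(s+w_1)s\le(s+\bar w)s,
\]
contradicting \eqref{eq:third}.

Finally, the smallest admissible $\theta$ is $(s+\min(c,d-u))/(x-u)$. At $d=d^*(r)$ this is the rule \eqref{eq:rule}.\done

\subsection{Static QMF and Dynamic Decode and Forward}
A static schedule is a constant $\theta$, which may be tuned to $(a,b,c,r)$. DDF listens for the fraction $r/\alpha$, that is, $\theta=r/(x-u)$. Its outage event is the failure of \eqref{eq:cuts} \cite{AES,KO}. Either strategy attains diversity $d$ exactly when \eqref{eq:cuts} holds throughout $\U(d)$.

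\begin{cor}\label{cor:need}
Consider the main range.
\begin{itemize}
\item If $a\ge b$, then $d^*(r)=D_3$. DDF is optimal for $r\le\frac{a(b-c)}{a+b-2c}$, and a static schedule is optimal for larger $r$.
\item If $a<b$ and $c>0$, then DDF and the best static schedule are both strictly suboptimal at every $r$.
\end{itemize}
\end{cor}

\emph{Proof of Corollary~\ref{cor:need}:}
Let $x\ge y$ and $d=D_3$, so that $x(y-d)=s(s+\bar w)$. We have $x\ge s+\bar w$. Otherwise $y-d>s$, which gives the contradiction $x\ge y>s+\bar w$. By \eqref{eq:third}, $d\ge c$ is equivalent to $x(y-c)\ge rs$, which is the stated bound on $r$.
\begin{itemize}
\item If $d\ge c$, then $x\ge r$ and $(x-u)(y-v)\ge xy-x(d-w)=rs+xw\ge r(s+w)$. So DDF attains $d$.
\item If $d<c$, take $\theta=(s+d)/x\le1$. Then $\theta(x-u)\ge s+d-u\ge s+w$ and $\theta(s+w)\le y-d+w\le y-v$.
\end{itemize}

Now let $x<y$ and $c>0$. Apply \eqref{eq:cuts} at $(d,0,0)$ for DDF, and at both $(d,0,0)$ and $(0,0,\bar w)$ for a static schedule. In either case,
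\[
yd+s(s+\bar w)\le xy .
\]
Let $d>0$ be the value giving equality. It bounds the diversity of both strategies. We have $y>s+\bar w$. Otherwise $x-d\ge s$, which gives the contradiction $y>x\ge s+\bar w$.

At this $d$, the first inequality of \eqref{eq:two} is strict because $\bar w>0$. The second is strict because its left side equals $xy-\bar w(y-s-\bar w)$. Inequality \eqref{eq:third} is strict because $x<y$. Hence $d<d^*(r)$.\done

For example, take $(a,b,c)=(1,2,0.2)$ and $r=0.6$. Then $d^*(r)=10/35$, while DDF and static QMF attain at most $8/35$. Exchanging $a$ and $b$ lowers $d^*(r)$ to $8/35$.

\subsection{Several Interfering Relays}
Now take $N$ relays $R_1,\dots,R_N$. Each has exponent $a$ from the source and exponent $b$ to the destination, and the direct link has exponent $c$. Links between relays may be present in any pattern and with any exponents.

\begin{thm}\label{thm:many}
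If $N\ge2$, or if $N=1$ and $r\le c$, then static QMF is optimal and
\[
d^*(r)=N(m-r)^++(c-r)^+ .
\]
\end{thm}

The schedule below is the sequential one used for amplify-and-forward in \cite{YB,OBK}. The issue is that links between relays can make the cut matrices nearly singular.

\emph{Proof of Theorem~\ref{thm:many}:}
The cut around $S$ or the cut around $D$ is crossed by $N$ links of exponent $m$ and the direct link. For $0<r'<r$, all these links have $|g_e|^2\le\rho^{r'}$ with probability of order $\rho^{-N(m-r')^+-(c-r')^+}$. On that event $C_\sigma(g)\le r'\log\rho+O(1)$ for every $\sigma$. The converse follows from Theorem~\ref{thm:gen} as $r'\uparrow r$.

If $r\ge m$, the direct link alone achieves the bound. Suppose next that $r<m$ and $r\le c$. Use equal slots $j=0,\dots,N$. In slot $j$, relay $R_j$ transmits and the other relays listen. In slot $0$ all relays listen.

Fix a cut $\Omega$. Assign $R_i$ to slot $i$ if $R_i\in\Omega$, and to slot $i-1$ otherwise. In slot $j$ choose the following minor of the cut matrix, up to sign:
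\[
\Lambda_j=\begin{cases}
g_{s,j+1}\,g_{j,d}-g_{sd}\,g_{j,j+1}&\text{if $R_j$ and $R_{j+1}$ are both assigned to it},\\
g_{j,d}&\text{if only $R_j$ is},\\
g_{s,j+1}&\text{if only $R_{j+1}$ is}.
\end{cases}
\]
An absent link has gain $0$. At least one of the $N+1$ slots has no assigned relay. Take $\Lambda_j=g_{sd}$ in one such slot and $\Lambda_j=1$ in the others. By Cauchy--Binet, the value of the cut is at least $\frac1{N+1}\log\prod_j|\Lambda_j|^2$.

Let $0<\lambda<1$. The density of $h\sim\mathcal{CN}(0,1)$ is at most $1/\pi$, so $\E|h-\zeta|^{-2\lambda}\le K_\lambda:=1+\frac1{1-\lambda}$ for every $\zeta\in\mathbb C$. Conditioning on an independent copy $h'$ gives $\E|hh'-\zeta|^{-2\lambda}\le K_\lambda^2$. Given $g_{sd}$ and the gains between relays, the $\Lambda_j$ are independent. Each relay contributes exactly one gain of exponent at least $m$. Therefore
\[
\E\prod_j|\Lambda_j|^{-2\lambda}\le K_\lambda^{N+1}\rho^{-\lambda(Nm+c)} .
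\]
By Markov's inequality, the cut value is below $r\log\rho+\kappa$ with probability $O(\rho^{-\lambda(Nm+c-(N+1)r)})$. Sum over cuts, apply Theorem~\ref{thm:gen} and let $\lambda\uparrow1$.

Finally let $c<r<m$ and $N\ge2$. Use only slots $1,\dots,N$, read indices modulo $N$, and take $\Lambda_j=1$ in every slot with no assigned relay. Since $R_{j+1}\ne R_j$, the same argument applies and gives $O(\rho^{-\lambda N(m-r)})$.\done

\section{Half-Duplex Parallel Relay Channel}
Consider $N$ two-hop paths made of orthogonal links. Each path has exponent $a>0$ on its first hop and $b>0$ on its second. Put
\[
m=\min(a,b),\qquad M=\max(a,b),\qquad\phi(z)=\frac{Mz}{M+z}.
\]
For $0<d<Nm$, write $Nm-d=km+z$ with $k\ge0$ an integer and $0<z\le m$. Let
\[
\ell=b-m+z,\qquad\Delta=\Big(\phi(z)-\frac{a\ell}{a+b}\Big)^+ .
\]

\begin{thm}\label{thm:par}
With CSIR, $r^*(d)=0$ for $d\ge Nm$. For $0<d<Nm$,
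\[
r^*(d)=k\phi(m)+\phi(z)-\min\Big(1,\frac{ka}{\ell}\Big)\Delta .
\]
\end{thm}

The parallel relay theorem of \cite{KO,KOD} is the case $N=2$, $a=b=1$.

\emph{Proof of Theorem~\ref{thm:par}:}
Theorem~\ref{thm:game} applies, with
\[
F_\sigma=\sum_i\min\{t_i(u_i)(a-u_i),\ (1-t_i(u_i))(b-v_i)\}.
\]
A fade of $m$ disables a path, which settles $d\ge Nm$.

\emph{Converse.} Disable $N-k-1$ paths, leave $k$ paths unfaded, and spend $m-z$ on the remaining path $j$. The total fade is $d$. Fading the weaker link of path $j$ limits its rate to $\phi(z)$. Fading its second link limits the rate to $(1-t_j(0))\ell$. Take the smaller bound and average over all assignments of these roles. If $t$ is the mean of the $t_i(0)$, concavity gives
\[
\inf_{\U(d)}F_\sigma\le k\min\{at,b(1-t)\}+\min\{\phi(z),(1-t)\ell\}.
\]
The right side is nonincreasing for $t\ge b/(a+b)$. At $t=b/(a+b)-\eta$ with $\eta\ge0$, it equals
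\[
k\phi(m)+\phi(z)-ka\eta-(\Delta-\ell\eta)^+ ,
\]
which is at most the claimed value.

\emph{Achievability.} If $A,B\ge y>0$ and $A+B=M+y$, then $AB\ge My$. Hence
\begin{equation}\label{eq:harm}
\phi(y)/A+\phi(y)/B\le1 .
\end{equation}
Choose
\[
(p,q)=\begin{cases}(\phi(m)-a\Delta/\ell,\ \phi(z))&\text{if }ka<\ell\text{ and }\Delta>0,\\ (\phi(m),\ \phi(z)-\Delta)&\text{otherwise.}\end{cases}
\]
Then $kp+q$ is the claimed value, and
\begin{equation}\label{eq:pq}
p/a+q/\ell\le1,\qquad 0<q\le p,\qquad q/z\ge p/m .
\end{equation}
Indeed, in the first case $p=a(1-q/\ell)$, and \eqref{eq:harm} with $(A,B,y)=(a,\ell,z)$ gives $q\le p$. The last inequality holds because $\phi(z)/z$ is decreasing. In the second case $p=ab/(a+b)$ and $q=\min\{\phi(z),a\ell/(a+b)\}$, and we also use $\ell/z\ge b/m$.

Let $\psi$ interpolate linearly between $(0,0)$, $(z,q)$ and $(m,p)$. If $z=m$, the last two points coincide. By \eqref{eq:pq}, $\psi$ is concave and nondecreasing. Since $\phi$ is concave, $\psi\le\phi$.

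A relay with incoming fade $u<m$ puts $y=m-u$ and listens for the fraction $t=\psi(y)/(a-m+y)$. We claim that
\begin{equation}\label{eq:feas}
\psi(y')\le(1-t)(b-y+y')\qquad(0\le y'\le y).
\end{equation}
By piecewise linearity, it suffices to check three values of $y'$.
\begin{itemize}
\item For $y'=y$, use $\psi\le\phi$ and \eqref{eq:harm} with $A=a-m+y$ and $B=b$. This also shows $t\le1$.
\item For $y'=0$, the claim follows from $t\le1$.
\item For $y'=z\le y$, the claim reads
\[
\psi(y)+q\,\frac{a-m+y}{b+z-y}-(a-m+y)\le0 .
\]
The left side is convex in $y\in[z,m]$. The inequality holds at $y=z$ by the first item, and at $y=m$ by \eqref{eq:pq}.
\end{itemize}
By \eqref{eq:feas}, path $i$ carries at least $\psi(y_i)$, where $y_i=(m-u_i-v_i)^+$. On $\U(d)$ we have $\sum_iy_i\ge km+z$. Since $\psi$ is concave and nondecreasing, $\sum_i\psi(y_i)$ is smallest when $k$ of the $y_i$ equal $m$, one more equals $z$ and the rest vanish. Its value there is $kp+q$.\done

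\begin{cor}\label{cor:gold}
For $N\ge2$, the DMT with CSIR equals the DMT with global CSI at all rates if and only if $b/a\ge(1+\sqrt5)/2$.
\end{cor}

\emph{Proof of Corollary~\ref{cor:gold}:}
With global CSI, \eqref{eq:harm} shows that a path with total fade $m-y$ carries at least $\phi(y)$. Equality holds when only its weaker link fades. By concavity, the inverse DMT is $k\phi(m)+\phi(z)$. So the two tradeoffs agree exactly when $\Delta=0$ for all $0<z<m$.

If $a\ge b$, then $\Delta=\frac{az}{a+z}-\frac{az}{a+b}>0$. If $a<b$, then
\[
\Delta=\frac{(a-z)\,\big(az-b(b-a)\big)^+}{(a+b)(b+z)} .
\]
This vanishes for all $z<a$ exactly when $a^2\le b(b-a)$.\done

The last formula also shows why an easily evaluated closed form should not be expected for all networks. Give path $i$ the exponents $(a_i,2a_i)$, with $a_i$ a positive integer, and put $\phi_i(y)=2a_iy/(2a_i+y)$. Let relay $i$ listen for the fraction $2a_i/(2a_i+\alpha)$ when its incoming exponent is $\alpha$. Since $\Delta=0$ for the pair $(\alpha,2a_i)$, the path carries at least $\phi_i(y)$ under total fade $a_i-y$. Fading only the first hop shows that no rule does better. For $0<d<\sum_ia_i$ we get
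\[
r^*(d)=\min\Big\{\sum_i\phi_i(y_i):\ 0\le y_i\le a_i,\ \sum_iy_i=\sum_ia_i-d\Big\}.
\]
Now $\phi_i(y)\ge\frac23y$, with equality only at $y=0$ and $y=a_i$. Thus $r^*(d)=\frac23(\sum_ia_i-d)$ if and only if some subset of the $a_i$ sums to $d$. Exact evaluation of the DMT is therefore NP-hard, already for parallel relays.

\begin{thebibliography}{15}
\bibitem{ZT} L.~Zheng and D.~Tse, ``Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, 2003.
\bibitem{ADT} A.~S. Avestimehr, S.~Diggavi, and D.~Tse, ``Wireless network information flow: a deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{ODlat} A.~\"Ozg\"ur and S.~Diggavi, ``Approximately achieving Gaussian relay network capacity with lattice codes,'' arXiv:1005.1284.
\bibitem{CTKS} M.~Cardone, D.~Tuninetti, R.~Knopp, and U.~Salim, ``Gaussian half-duplex relay networks: improved constant gap and connections with the assignment problem,'' arXiv:1304.5790.
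\bibitem{KV} S.~Karmakar and M.~Varanasi, ``The diversity-multiplexing tradeoff of the MIMO half-duplex relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, 2012.
\bibitem{PAT} S.~Pawar, A.~S. Avestimehr, and D.~Tse, ``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' in \emph{Allerton Conf.}, 2008, arXiv:0810.2133.
\bibitem{AES} K.~Azarian, H.~El~Gamal, and P.~Schniter, ``On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~12, 2005.
\bibitem{GKGP} D.~G\"und\"uz, M.~Khojastepour, A.~Goldsmith, and H.~V. Poor, ``Multi-hop MIMO relay networks: diversity-multiplexing trade-off analysis,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~5, 2010.
\bibitem{KO} R.~Kolte and A.~\"Ozg\"ur, ``Generalized diversity-multiplexing tradeoff of half-duplex relay networks,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2013, arXiv:1305.3364.
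\bibitem{OD} A.~\"Ozg\"ur and S.~Diggavi, ``Dynamic QMF for half-duplex relay networks,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2012.
\bibitem{KOD} R.~Kolte, A.~\"Ozg\"ur, and S.~Diggavi, ``When are dynamic relaying strategies necessary in half-duplex wireless networks?'' \emph{IEEE Trans. Inf. Theory}, 2015, arXiv:1405.1782.
\bibitem{SWF} A.~Sengupta, I-H. Wang, and C.~Fragouli, ``Cooperative relaying at finite SNR -- role of quantize-map-and-forward,'' arXiv:1307.4799.
\bibitem{AK} M.~Anand and P.~R. Kumar, ``A digital interface for Gaussian relay and interference networks: lifting codes from the discrete superposition model,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{YB} S.~Yang and J.-C. Belfiore, ``Towards the optimal amplify-and-forward cooperative diversity scheme,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{OBK} S.~Oveis Gharan, A.~Bayesteh, and A.~K. Khandani, ``On diversity-multiplexing tradeoff in multiple-relay networks,'' arXiv:0803.3117.
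\end{thebibliography}
\end{document}
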